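\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal C}

\title{Extremal families of Hamming balls and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Jin and Sudakov proved that Hamming balls of radius $t$ in $X^n$ have Helly number $2^{t+1}$. We show that this number drops to $2^{t+1}-t-1$ once two obstructions are excluded: families whose centers vary in only $t+1$ coordinates, and the even half of a binary $(t+2)$-cube. This is tight for all $t\ge1$, all $n\ge t+2$ and all alphabets. The families attaining $2^{t+1}$ are exactly the half-cubes and those coming from tilings of a torus by unit cubes. The proof uses spinors, and it establishes both the set-pair inequality of Alon, Jin and Sudakov and our refinement for maximal totally singular subspaces of a quadratic space. This answers two of their questions. We also prove Shukla's conjecture on the collapsibility of Vietoris--Rips complexes of hypercubes.
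\end{abstract}

\section{Introduction}

\subsection{Helly-type problems and their extremal families}

By Helly's theorem, finitely many convex sets in $\mathbb R^d$ share a point as soon as any $d+1$ of them do. Call a finite family of sets \emph{critical} if its intersection is empty but every proper subfamily has a common point. The \emph{Helly number} of a class of sets is the largest size of a critical family in it. Once this number is known, one may ask which critical families attain it and how large the others can be, as Hilton and Milner \cite{HM} did for the Erd\H{o}s--Ko--Rado theorem. We answer both questions for Hamming balls.

Throughout, $X$ is a finite or infinite set with $|X|\ge2$, and $n>t$. For words $x,y\in X^n$ we write $\dist(x,y)$ for the number of coordinates in which they differ, and $B(x,t)=\{y:\dist(x,y)\le t\}$. Alon, Jin and Sudakov \cite{AJS} proved that these balls have Helly number $2^{t+1}$, settling a problem from \cite{RST}. Pohoata, Yang and Zhang \cite{PYZ} showed that the colorful Helly number is the same.

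There are two natural sources of large critical families. A set of words is \emph{flat} if its members all agree outside some $t+1$ coordinates. Flat families are just the case $n=t+1$ of the problem, which goes back to Alon \cite{Al}. For the second source, choose a set $D$ of $t+2$ coordinates and two symbols in each of them, labeled $0$ and $1$, and fix the symbols outside $D$. The $2^{t+1}$ words with an even number of $1$s in $D$ form a \emph{half-cube}. For such a word $a$, let $\bar a$ be obtained by exchanging the two symbols throughout $D$. Our main result is that every other critical family is smaller.

\begin{theorem}\label{thm:helly}
Let $n>t\ge1$, and let $\mathcal B$ be a finite family of Hamming balls of radius $t$ in $X^n$ in which any $2^{t+1}-t-1$ or fewer balls have a common point. Then all the balls have a common point, unless $\mathcal B$ has a subfamily with empty intersection whose set of centers is flat or is a half-cube. The number $2^{t+1}-t-1$ is best possible for every $X$ and every $n\ge t+2$.
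\end{theorem}

For $X=\{0,1\}$, the centers of a flat critical family fill a $(t+1)$-cube, since the antipode of a missing vertex would be a common point. So in the binary case a critical family is a cube, is a half-cube, or has at most $2^{t+1}-t-1$ members. For larger alphabets the flat families of size $2^{t+1}$ are described in Theorem~\ref{thm:extremal}, and size $2^{t+1}-1$ also occurs.

It is shown in \cite{AJS} that any finite intersection of these balls is already the intersection of at most $2^{t+1}$ of them. This statement improves in the same way.

\begin{theorem}\label{thm:strong}
Let $n>t\ge1$ and $a_1,\dots,a_m\in X^n$. There is $I\subseteq[m]$ with $\bigcap_{i\in I}B(a_i,t)=\bigcap_{i=1}^mB(a_i,t)$ such that either $|I|\le2^{t+1}-t-1$, or $\{a_i:i\in I\}$ is flat or is contained in a half-cube.
\end{theorem}

\subsection{Set-pair inequalities and vector spaces}

As in \cite{AJS}, these results come from a set-pair problem.

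\begin{definition}
A \emph{$t$-system} in a metric space is a family of pairs of points $(a_i,b_i)_{i=1}^m$ with $\dist(a_i,b_i)>t$ for all $i$ and $\dist(a_i,b_j)\le t$ for all $i\ne j$.
\end{definition}

Put $V_{d,2h-1}=\sum_{l<h}\binom dl$ and $V_{d,2h}=\sum_{l<h}\binom dl+\binom{d-1}{h-1}$. The central inequality of \cite{AJS} says that a $t$-system in $X^n$ with $\dist(a_i,b_i)=t+s_i$ satisfies
\begin{equation}\label{eq:AJS}
\sum_{i=1}^m\frac{V_{t+s_i,s_i}}{2^{t+s_i}}\le1 .
\end{equation}
Each term is at least $2^{-t-1}$, so $m\le2^{t+1}$. Among the questions closing that paper, the authors ask for a characterization of the systems with $m=2^{t+1}$, for a skew version of this bound, and for a generalization of the bound, or even of \eqref{eq:AJS}, to vector spaces. The skew version was recently proved by Gao and Zhao \cite{GZ}. We answer the other two questions.

A \emph{half-cube system} consists of the pairs $(a,\bar a)$, where $a$ runs over a half-cube. It is a $t$-system. A system is \emph{flat} if the set of all its words is flat.

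\begin{theorem}\label{thm:stab}
Let $t\ge1$. Every $t$-system in $X^n$ with at least $2^{t+1}-t$ pairs is flat or is part of a half-cube system. For every $X$ and every $n\ge t+2$ this fails with $2^{t+1}-t-1$ pairs.
\end{theorem}

A \emph{tiling system} is a family of $2^{t+1}$ pairs whose words agree outside a set $D$ of $t+1$ coordinates, such that $a_i$ and $b_i$ differ throughout $D$, and
\begin{equation}\label{eq:keller}
\text{for all $i\ne j$ there is $k\in D$ with }\ (a_{i,k},b_{i,k})=(b_{j,k},a_{j,k}).
\end{equation}
Every tiling system is a $t$-system. To explain the name, note that two translates of $[0,1)^D$ in the torus $(\mathbb R/2\mathbb Z)^D$ are disjoint exactly when their corners differ by $1$ in some coordinate. Assign to each ordered pair of distinct symbols a point $\theta(x,y)\in\mathbb R/2\mathbb Z$, so that $\theta(y,x)=\theta(x,y)+1$ and no other two of these points differ by $1$. Then \eqref{eq:keller} says that the $2^{t+1}$ cubes with corners $(\theta(a_{i,k},b_{i,k}))_{k\in D}$ tile the torus. Conversely, every such tiling gives a tiling system, with $a_i$ the corners and $b_i=a_i+(1,\dots,1)$.

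\begin{theorem}\label{thm:extremal}
Let $t\ge1$. The $t$-systems in $X^n$ with $2^{t+1}$ pairs are exactly the half-cube systems and the tiling systems. The critical families of $2^{t+1}$ balls of radius $t$ are exactly the families $\{B(a_i,t)\}$ given by these systems.
\end{theorem}

Condition \eqref{eq:keller} is Keller's condition from the theory of cube tilings. It also characterizes the minimal partitions of a box into proper boxes \cite{GKP}. The extremal families thus include the counterexamples to Keller's conjecture found by Lagarias and Shor \cite{LS}.

We turn to vector spaces. For $n$-dimensional subspaces put $\dist(A,B)=n-\dim(A\cap B)$. By a theorem of F\"uredi \cite{Fu}, a $t$-system of arbitrary subspaces can have $\binom{2t+2}{t+1}$ pairs, so some restriction is needed. Let $F$ be any field, and equip $U_0=F^{2n+1}$ with the quadratic form $Q=x_0^2+x_1y_1+\dots+x_ny_n$ and the bilinear form $(u,v)=Q(u+v)-Q(u)-Q(v)$. A vector or subspace is \emph{singular} if $Q$ vanishes on it. A maximal singular subspace is called a \emph{generator}; it has dimension $n$.

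\begin{theorem}\label{thm:vs}
Every $t$-system $(A_i,B_i)_{i=1}^m$ of generators of $U_0$, with $\dist(A_i,B_i)=t+s_i$, satisfies \eqref{eq:AJS}. If $t\ge1$ and $m\ge2^{t+1}-t$, then $P=\bigcap_i(A_i\cap B_i)$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\dim P=n-t-1$.
\item[(ii)] $\dim P=n-t-2$, all the $A_i$ and $B_i$ lie in one hyperplane on which the bilinear form is nondegenerate, all $\dist(A_i,A_j)$ are even, and $\dist(A_i,B_i)=t+2$ for all $i$.
\end{enumerate}
\end{theorem}

In characteristic two, Hamming spaces embed isometrically among the generators. So Theorem~\ref{thm:vs} contains both \eqref{eq:AJS} for words and Theorem~\ref{thm:stab}.

The proof represents generators by pure spinors \cite{Ch} and ends with an isoperimetric inequality for spaces of spinors. The reduction of dimension by general position follows Lov\'asz \cite{Lo} and F\"uredi \cite{Fu}, and the ordering argument behind \eqref{eq:AJS} is adapted from \cite{AJS}. We know the theorem of Gao and Zhao through its statement in \cite{Se}. As far as we recall, their proof uses an algebra of characteristic two. The use of that characteristic for Hamming set-pairs, and in particular the algebra in Section~\ref{sec:related}, should be credited to them.

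Our last result halves the skew bound when the words $a_i$ are close to each other. In the binary case it was conjectured by Selvaraja \cite[Conjecture 5.9]{Se}, and it implies a conjecture of Shukla \cite{Sh}.

\begin{theorem}\label{thm:close}
Suppose $a_1,\dots,a_m,b_1,\dots,b_m\in X^n$ satisfy $\dist(a_i,b_i)>t$ for all $i$, while $\dist(a_i,b_j)\le t$ and $\dist(a_i,a_j)\le t$ for all $i<j$. Then $m\le2^t$.
\end{theorem}

Section~\ref{sec:strings} gives the constructions and derives Theorems \ref{thm:helly}, \ref{thm:strong}, \ref{thm:stab} and \ref{thm:extremal} from Theorem~\ref{thm:vs}, which is proved in Section~\ref{sec:vs}. Section~\ref{sec:related} treats Theorem~\ref{thm:close} and Shukla's conjecture, and Section~\ref{sec:end} lists what remains open.

\section{General strings}\label{sec:strings}

We begin with the examples. The first gives the sharpness claims in Theorems \ref{thm:helly} and \ref{thm:stab}.

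\begin{proposition}\label{prop:ex}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $n\ge t+2$, there is a $t$-system in $X^n$ with $2^{t+1}-t-1$ pairs that is not part of a half-cube system, such that the set of the $a_i$ is not flat and the family $\{B(a_i,t)\}$ is critical.
\item[(b)] If $|X|\ge3$, there is a flat critical family of $2^{t+1}-1$ balls.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume $0,1\in X$ and pad all words with zeros to length $n$. For a binary word $x$, write $|x|$ for its number of ones and $\bar x$ for its complement.

(a) Take the pairs $((x,0),(\bar x,0))$ for $x\in\{0,1\}^{t+1}$ with $|x|\ge2$, and the pair $((\mathbf0,1),(\mathbf1,0))$. Here $\dist((\mathbf0,1),(\bar x,0))=t+2-|x|\le t$ and $\dist((x,0),(\mathbf1,0))\le t-1$, so this is a $t$-system of the stated size. Its centers vary in $t+2$ coordinates. It contains a pair at distance $t+1$, so it is not part of a half-cube system.

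It remains to see that the balls have no common point. In such a point, replacing by $0$ a symbol that no center uses in that coordinate increases no distance to a center. So we may assume the point is $(\bar x,\gamma)\in\{0,1\}^{t+2}$. If $|x|\ge2$, it is too far from $(x,0)$. If $|x|=0$, or if $|x|=1$ and $\gamma=0$, it is too far from $(\mathbf0,1)$. If $|x|=1$ and $\gamma=1$, it is too far from $(x',0)$ for any $x'\ge x$ with $|x'|=2$.

(b) Assume $2\in X$. Take the centers $(x,y)$ with $\mathbf0\ne x\in\{0,1\}^{t-1}$ and $y\in\{0,1\}^2$, and the centers $(\mathbf0,j,j)$ for $j=0,1,2$. Every word differs from one of these in all of the first $t+1$ coordinates, so the intersection is empty. The word $(\bar x,\bar y)$ misses only the ball around $(x,y)$. For $\{j,j',j''\}=\{0,1,2\}$, the word $(\mathbf1,j',j'')$ misses only the ball around $(\mathbf0,j,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
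Only finitely many symbols occur, so we may assume $X\subseteq F$ for a field $F$ of characteristic two. Let $z,e_1,f_1,\dots,e_n,f_n$ be the basis of $U_0$ corresponding to the coordinates $x_0,x_1,y_1,\dots,x_n,y_n$. Then $z$ is orthogonal to all of $U_0$. For $x\in X^n$ put
\[
L(x)=\langle\, e_k+x_k^2f_k+x_kz:\ k\in[n]\,\rangle .
\]
The spanning vectors are singular and pairwise orthogonal, so $L(x)$ is a generator. Their combination with coefficients $c_k$ lies in $L(y)$ if and only if $c_k=0$ whenever $x_k\ne y_k$. Hence, for a nonempty set $T$ of words, $\dim\bigcap_{x\in T}L(x)$ is the number of coordinates in which all words of $T$ agree. In particular $L$ is an isometry.

Apply Theorem~\ref{thm:vs} to the pairs $(L(a_i),L(b_i))$. In case (i) the system is flat. In case (ii) the words vary in a set $D$ of exactly $t+2$ coordinates. The hyperplane is the kernel of a functional $\phi$, and $\phi(z)\ne0$ by nondegeneracy. Every symbol $\xi$ used in coordinate $k$ is a root of the nonzero polynomial $\phi(e_k)+\xi\phi(z)+\xi^2\phi(f_k)$. So each coordinate of $D$ uses exactly two symbols. The distances $\dist(a_i,a_j)$ are even, so the $a_i$ lie in a half-cube. Finally $\dist(a_i,b_i)=t+2$ gives $b_i=\bar a_i$.
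\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:strong} and \ref{thm:helly}]
Take a minimal $I$ that gives the full intersection. For each $i\in I$ there is a word $b_i\notin B(a_i,t)$ lying in all the other balls indexed by $I$. Then $(a_i,b_i)_{i\in I}$ is a $t$-system, and Theorem~\ref{thm:stab} gives Theorem~\ref{thm:strong}.

For Theorem~\ref{thm:helly}, apply this to a family with empty intersection. If the centers indexed by $I$ lie in a half-cube, they must fill it, since a missing word $a$ would give the common point $\bar a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
By Theorem~\ref{thm:stab}, the first assertion reduces to proving \eqref{eq:keller} for a flat $t$-system with $m=2^{t+1}$ pairs. Let $D$ be its set of $t+1$ varying coordinates. Regard the symbols as independent indeterminates over $\mathbb Q$, with separate indeterminates for separate coordinates, and put
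\[
\phi_i(y)=\prod_{k\in D}\frac{y_k-a_{i,k}}{b_{i,k}-a_{i,k}} .
\]
Then $\phi_i(b_j)$ is $1$ for $i=j$ and $0$ otherwise. So the $\phi_i$ form a basis of the multilinear polynomials in the variables $y_k$, and expanding the constant polynomial in this basis gives $\sum_i\phi_i=1$. At $y=0$ this reads
\begin{equation}\label{eq:unity}
\sum_{i=1}^m\prod_{k\in D}\frac{1+\sigma(a_{i,k},b_{i,k})}2=1,\qquad\text{where }\ \sigma(a,b)=\frac{a+b}{a-b}=-\sigma(b,a).
\end{equation}
In each coordinate, the constant $1$ and the functions $\sigma(a,b)$, one for each unordered pair, are linearly independent over $\mathbb Q$, since only $\sigma(a,b)$ has a pole along $a=b$. Different coordinates use different indeterminates, so the products with one such factor from each coordinate are independent as well. Therefore \eqref{eq:unity} remains true when, in each coordinate $k$, we replace $\sigma$ by an arbitrary antisymmetric function $\varepsilon_k$ with values $\pm1$.

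If \eqref{eq:keller} fails for $i$ and $j$, we can arrange $\varepsilon_k(a_{i,k},b_{i,k})=\varepsilon_k(a_{j,k},b_{j,k})=1$ for every $k$. The left side of \eqref{eq:unity} is then at least $2$, a contradiction.

For the second assertion, a critical family gives a $t$-system as in the preceding proof. Conversely, we check that the balls of the two kinds of systems have empty intersection; this also follows from \cite{PYZ}. For a tiling system, a common point would be a zero of every $\phi_i$, contrary to $\sum_i\phi_i=1$. For a half-cube, every word differs from some member in $t+1$ prescribed coordinates of $D$.
\end{proof}

\section{Vector spaces}\label{sec:vs}

It is easier to work in even dimension. A \emph{hyperbolic space of rank $n$} is a space $U$ with a \emph{hyperbolic basis}, that is, a basis $e_1,f_1,\dots,e_n,f_n$ in which $Q=\sum_kx_ky_k$. Its generators have dimension $n$. They fall into two families, and two generators are at even distance exactly when they belong to the same family. Each singular $(n-1)$-space lies in exactly one generator of each family \cite{Ch}.

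\begin{theorem}\label{thm:hyp}
Let $(A_i,B_i)_{i=1}^m$ be a $t$-system of generators in a hyperbolic space of rank $n$, with $\dist(A_i,B_j)\equiv t\pmod2$ for all $i,j$.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:AJS} holds, where $\dist(A_i,B_i)=t+s_i$.
\item[(b)] If $t\ge1$ and $m\ge2^{t+1}-t$, then $\dim\bigcap_i(A_i\cap B_i)=n-t-2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
Embed $U_0$ as the hyperplane $(e_0-f_0)^\perp$ of a hyperbolic space of rank $n+1$, by sending the basis vector for $x_0$ to $e_0+f_0$. Extend every $A_i$ to a generator $A_i'$ in one fixed family. Extend every $B_j$ to a generator $B_j'$ in the family that makes $\dist(A_i',B_j')\equiv t\pmod 2$.

Since $A_i'\cap U_0=A_i$ and $B_j'\cap U_0=B_j$, each distance $\dist(A_i,B_j)$ grows by $0$ or $1$. So we get a $t$-system in which every odd $s_i$ has grown by $1$ and every even $s_i$ is unchanged. As $V_{d+1,2h}=2V_{d,2h-1}$, the terms of \eqref{eq:AJS} do not change, and (a) gives the inequality.

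If $t\ge1$ and $m\ge2^{t+1}-t$, then by (b) the new generators meet in a space $P'$ of dimension $n-t-1$, and $P=P'\cap U_0$. If $P'\subseteq U_0$ we have (i). Otherwise $\dim P=n-t-2$, and there is a singular $p\in P'\setminus U_0$. The plane $\langle e_0-f_0,p\rangle$ is nondegenerate, so $U_0\cap p^\perp$ is a nondegenerate hyperplane of $U_0$. It contains all $A_i$ and $B_i$. Each extension consisted of adding $p$, so it changed no distance. Thus $\dist(A_i,A_j)$ is even and $t+2\le\dist(A_i,B_i)\le n-\dim P=t+2$.
\end{proof}

Theorem~\ref{thm:hyp} is unaffected by extending scalars, so from now on $F$ is algebraically closed. A \emph{generic} point of an irreducible variety is one outside finitely many proper closed subsets. In rank at least $2$, the singular vectors form an irreducible variety that spans $U$.

\subsection{Spinors}

We recall some standard facts, valid in every characteristic \cite{Ch}. A hyperbolic space $U$ of rank $n$ acts on its \emph{spinor module} $S=S^0\oplus S^1$, whose two halves have dimension $2^{n-1}$. Vectors interchange the halves and satisfy
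\[
v^2=Q(v),\qquad uv+vu=(u,v).
\]
Each generator $A$ annihilates a unique line in $S$, spanned by its \emph{spinor} $\alpha$, which lies in $S^0$ or $S^1$ according to the family of $A$. The dual $S^*$, with $U$ acting on the right, is also a spinor module. So each generator $B$ has a nonzero \emph{functional} $\beta\in S^*$ with $\beta v=0$ for all $v\in B$.

For a sequence of vectors $g_1,\dots,g_n$ and $E\subseteq[n]$, let $g_E$ be the product of the $g_k$, $k\in E$, in increasing order. If $A=\langle e_1,\dots,e_n\rangle$ in a hyperbolic basis, then the vectors $f_E\alpha$ form a basis of $S$. Up to sign, $f_k$ inserts $k$ into $E$ and $e_k$ deletes it, the result being $0$ when this is impossible. Three consequences can be read off from this basis.

\begin{enumerate}
\item[(S1)] Let $S_l(A)$ be spanned by the products of at most $l$ vectors applied to $\alpha$. Then $u_1\cdots u_l\alpha\mapsto u_1\wedge\dots\wedge u_l$ identifies $S_l(A)/S_{l-1}(A)$ with $\bigwedge^l(U/A)$.
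\item[(S2)] If $v,v'$ are singular and $(v,v')=1$, then $\ker v=vS$ is the spinor module of $\langle v,v'\rangle^\perp$. In particular $v\colon S^0\to S^1$ has rank $2^{n-2}$ when $n\ge2$.
\item[(S3)] Let $c=\dim(A\cap B)$. There is a hyperbolic basis with $A=\langle e_1,\dots,e_n\rangle$ and $B=\langle e_1,\dots,e_c,f_{c+1},\dots,f_n\rangle$. The spinor of $B$ is then $f_{c+1}\cdots f_n\alpha$, and its functional $\beta$ is the coefficient of $f_1\cdots f_c\alpha$. Hence:
\begin{itemize}
\item the linear form $u\mapsto\beta u\alpha$ is zero if $c\ge2$, and equals $(u,p)$ for a vector $p$ spanning $A\cap B$ if $c=1$;
\item the bilinear form $(x,y)\mapsto\beta xy\alpha$ has rank $n$ if $c=0$, and rank at most $2$ if $c\ge2$.
\end{itemize}
\end{enumerate}

\subsection{The inequality}

Fix generic vectors $v_1,\dots,v_n\in U$. A sequence $g_1,\dots,g_n$ is \emph{adapted} to a generator $A$ if it is a basis modulo $A$ and $\langle g_1,\dots,g_k\rangle+A=\langle v_1,\dots,v_k\rangle+A$ for every $k$.

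\begin{claim}\label{cl:basis}
For each pair $(A,B)=(A_i,B_i)$, the basis in \textup{(S3)} can be chosen so that $(f_1,\dots,f_n)$ is adapted to $A$ and $(f_1,\dots,f_c,e_{c+1},\dots,e_n)$ is adapted to $B$.
\end{claim}

\begin{proof}
By genericity, $A\cap B$ has a basis $e_1,\dots,e_c$ dual to $v_1,\dots,v_c$. For $k\le c$ put $f_k=v_k-Q(v_k)e_k-\sum_{l<k}(v_k,v_l)e_l$. These $2c$ vectors form a hyperbolic basis of their span. Its orthogonal complement is $\tilde A\oplus\tilde B$, where $A=(A\cap B)\oplus\tilde A$ and $B=(A\cap B)\oplus\tilde B$.

For $k>c$, let $x_k\in\tilde A$ and $y_k\in\tilde B$ be the components of $v_k$. By genericity, the matrix $((x_k,y_l))_{k,l>c}$ has nonzero leading principal minors. Its $LU$ factorization gives triangular changes of basis that turn the $x_k$ and the $y_k$ into dual bases $(e_k)_{k>c}$ and $(f_k)_{k>c}$. These have the required properties.
\end{proof}

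\begin{proof}[Proof of Theorem~\ref{thm:hyp}(a)]
Order the subsets of $[n]$ by putting $E\prec G$ if $|E|<|G|$, or if $|E|=|G|$ and $\min(E\triangle G)\in E$. Let $\alpha_j$ be the spinor of $A_j$, and define
\[
T_E(A_j)=S_{|E|-1}(A_j)+\langle\, v_G\alpha_j:\ |G|=|E|,\ G\preceq E\,\rangle,\qquad T_E=\sum_jT_E(A_j),
\]
with $S_{-1}=0$. These spaces increase with $E$. By (S1) and triangularity, $T_E(A_j)$ is unchanged if $(v_k)$ is replaced by any sequence adapted to $A_j$.

Fix $i$ and take the basis of Claim~\ref{cl:basis}. Write $s_i=2h$, $D=\{c+1,\dots,n\}$ and $g=(f_1,\dots,f_c,e_{c+1},\dots,e_n)$, so that $|D|=t+2h$. Let $\chi_{i,E}\in S^*$ be the coefficient of $f_E\alpha_i$. It is nonzero on $T_E(A_i)$ and vanishes on $T_G(A_i)$ for $G\prec E$. Call $E$ \emph{good for $i$} if $|E\cap D|<h$, or if $|E\cap D|=h$ and $c+1\in E$. There are $2^{n-t-s_i}V_{t+s_i,s_i}$ such sets.

We claim that if $E$ is good for $i$, then $\chi_{i,E}$ vanishes on $T_E(A_j)$ for all $j\ne i$. Let $\gamma=f_D\alpha_i$ be the spinor of $B_i$. Then $f_E\alpha_i=\pm g_{E\triangle D}\gamma$, so $\chi_{i,E}$ vanishes on $S_l(B_i)$ for all $l<|E\triangle D|$. Moreover
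\[
|E\triangle D|=|E|+t+2h-2|E\cap D|\ge|E|+t .
\]
By (S3), $\alpha_j=u_1\cdots u_r\gamma$ for some vectors $u_1,\dots,u_r$ with $r\le t$. So the claim can fail only if $|E\cap D|=h$, $r=t$, and $g_{E\triangle D}$ occurs in $v_G\wedge u_1\wedge\dots\wedge u_t\in\bigwedge(U/B_i)$ for some $G\preceq E$ with $|G|=|E|$. Since $g$ is adapted to $B_i$, this gives a set $H\subseteq E\triangle D$ with $|H|=|E|$ and $H\preceq G\preceq E$. However, $c+1\in E\setminus H$, while every element of $H\setminus E$ lies in $D\setminus E$ and so exceeds $c+1$. Thus $E\prec H$, a contradiction.

For a fixed $E$, the functionals $\chi_{i,E}$ with $E$ good for $i$ are therefore linearly independent on $T_E$, and they vanish on $T_G$ for $G\prec E$. Their number is at most the increase of $\dim T_E$ at $E$. Summing over $E$ gives $\sum_i2^{n-t-s_i}V_{t+s_i,s_i}\le2^n$.
\end{proof}

\subsection{An isoperimetric lemma}

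Part (b) needs a lower bound for the rank of a generic singular vector on a space of spinors. We start from a known property of the cube, whose short proof we include.

\begin{claim}\label{cl:cut}
If $\{0,1\}^d$ is partitioned into $\Sigma,Z,\Sigma'$, with $|\Sigma|,|\Sigma'|\ge2$ and no edge between $\Sigma$ and $\Sigma'$, then $|Z|\ge d+1$.
\end{claim}

\begin{proof}
The cube is $d$-connected, so $|Z|\ge d$, which forces $d\ge3$. Suppose $|Z|=d$. Take opposite facets $C_0,C_1$ with $|Z\cap C_0|\le\lfloor d/2\rfloor\le d-2$. Then $C_0\setminus Z$ is connected, so we may assume $\Sigma\subseteq C_1$. The neighbors of $\Sigma$ in $C_0$ lie in $Z$, so $|Z\cap C_0|\ge|\Sigma|\ge2$. Hence $|Z\cap C_1|\le d-2$, and $C_1\setminus Z$ is connected and equals $\Sigma$. Now $|Z|\ge|\Sigma|+|Z\cap C_1|=2^{d-1}>d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $U$ have rank $N\ge3$, and let $W$ be a subspace of $S^0$ or $S^1$ of dimension $w\le2^{N-2}$. If $v$ maximizes $\dim vW$ among the nonzero singular vectors, then $\dim vW\ge w-1$ or $2\dim vW\ge w+N-1$.
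\end{lemma}

\begin{proof}
Put $W_0=vW$ and $W_1=W\cap\ker v$. We may assume $\dim W_1\ge2$, and then $\dim W_0\le2^{N-2}-2$. Choose a singular $v'$ with $(v,v')=1$, and let $U'=\langle v,v'\rangle^\perp$. By (S2), $W_0$ and $W_1$ lie in opposite halves of the spinor module of $U'$, which has rank $N-1$.

We first show that $xW_1\subseteq W_0$ for all $x\in U'$. Suppose that $\eta\in W_1$ and $x\eta\notin W_0$. Choose $\eta_1,\dots,\eta_r\in W$ such that the $v\eta_l$ form a basis of $W_0$. The vector $v_\lambda=v+\lambda x-\lambda^2Q(x)v'$ is singular. The $r+1$ spinors $v_\lambda\eta_1,\dots,v_\lambda\eta_r,\lambda^{-1}v_\lambda\eta$ depend polynomially on $\lambda$ and are independent at $\lambda=0$. So $\dim v_\lambda W>r$ for generic $\lambda$, contrary to the choice of $v$.

Fix a hyperbolic basis of $U'$, and order the corresponding basis $f_E\alpha$, $E\subseteq[N-1]$, by $\sum_{k\in E}2^k$. Let $\mathcal L_0$ and $\mathcal L_1$ be the sets of leading indices of the nonzero elements of $W_0$ and $W_1$, so that $|\mathcal L_0|=\dim W_0$ and $|\mathcal L_1|=\dim W_1$. Applying $e_k$ or $f_k$ shows that $E\triangle\{k\}\in\mathcal L_0$ for all $E\in\mathcal L_1$ and all $k$.

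Deleting the element $N-1$ identifies both the even and the odd subsets of $[N-1]$ with $\{0,1\}^{N-2}$. Under this identification $\mathcal L_0$ contains $\mathcal L_1$ and all its neighbors. Claim~\ref{cl:cut}, with $\Sigma=\mathcal L_1$ and $Z=\mathcal L_0\setminus\mathcal L_1$, gives $\dim W_0-\dim W_1\ge N-1$. Adding $\dim W_0+\dim W_1=w$ finishes the proof.
\end{proof}

\subsection{Large systems}

Throughout this subsection the hypotheses of Theorem~\ref{thm:hyp}(b) hold. Put $N=t+2\ge3$ and $\Delta=2^{N-1}-m$. Then
\[
\dist(A_i,B_i)\ge N,\qquad \dist(A_i,B_j)\le N-2\ \ (i\ne j),\qquad 0\le\Delta\le N-2,
\]
where $\Delta\ge0$ by part (a). In particular $m\ge3$. The main case is rank $N+1$.

\begin{proposition}\label{prop:key}
If $n=N+1$, then all the $A_i$ and $B_i$ contain a common nonzero vector.
\end{proposition}

\begin{proof}
Here $\dim(A_i\cap B_i)=1$, and $\dim(A_j\cap B_i)\ge3$ for $i\ne j$. Let $\alpha_j$ be the spinor of $A_j$ and $\beta_i$ the functional of $B_i$. All $A_j$ belong to one family, so we may assume $\alpha_j\in S^0$. By (S3), there are vectors $p_i$ spanning $A_i\cap B_i$ such that for all $u\in U$,
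\begin{equation}\label{eq:diag}
\beta_iu\alpha_i=(u,p_i),\qquad \beta_iu\alpha_j=0\quad(i\ne j).
\end{equation}
In particular the $\alpha_i$ are linearly independent, and so are the $\beta_i$, which vanish on $S^0$. By (S2), a nonzero singular vector has rank $2^{N-1}=m+\Delta$ as a map $S^0\to S^1$.

Group the indices according to the line $\langle p_i\rangle$, and suppose there are at least two groups. Let $\C$ be a smallest group, $\langle p\rangle$ its line and $w=|\C|$. Then $w\le m/2\le2^{N-2}$. Choose a singular $q$ with $(p,q)=1$, and let $\bar U=\langle p,q\rangle^\perp$, which has rank $N$. Put
\[
W_A=\langle\alpha_i:i\in\C\rangle,\qquad W_B=\langle\beta_i:i\in\C\rangle .
\]
Both spaces have dimension $w$ and are annihilated by $p$. By (S2), each lies in a half of a spinor module of $\bar U$.

Let $v\in\bar U$ be a generic singular vector. It maximizes both $\dim vW_A$ and $\dim W_Bv$. For $j\notin\C$ we have $p_j\notin\langle p\rangle$, so either $(p,p_j)\ne0$, or $p_j$ has a nonzero component in $\bar U$ and $(v,p_j)\ne0$. Thus the vector $u=p+\lambda v$ is singular for every $\lambda$, and $(u,p_j)$ is a nonzero polynomial in $\lambda$ of degree at most one for every $j\notin\C$. We use the rank of $u$ in two ways. The first shows that $\C$ is small.

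\begin{claim}\label{cl:small}
$w\le\Delta+2$.
\end{claim}

\begin{proof}
Take $\lambda$ generic. The space $uS^0$ contains $uW_A=vW_A$ and the $m-w$ spinors $u\alpha_j$, $j\notin\C$. By \eqref{eq:diag}, together they span a space of dimension $\dim vW_A+m-w$, and $W_B$ vanishes on that space. The restrictions to $uS^0$ of the members of $W_B$ form a space of dimension $\dim W_Bu=\dim W_Bv$. Since $\dim uS^0=m+\Delta$, we get
\[
\dim vW_A+\dim W_Bv\le w+\Delta .
\]
So the smaller of these two dimensions, $\rho$, satisfies $2\rho\le w+\Delta<w+N-1$. Lemma~\ref{lem:iso} gives $\rho\ge w-1$, and hence $w\le\Delta+2$.
\end{proof}

The second use rules out small groups. For $i,k\in\C$, consider the bilinear form $\Phi_{ik}(x,y)=\beta_iqxy\alpha_k$ on $\bar U$. Fix a basis of $\bar U$, and let $R$ be the rank of the block matrix $(\Phi_{ik})_{i,k\in\C}$.

\begin{claim}\label{cl:rank}
For every $1\le r\le w$ we have $rN-r(r-1)\le R\le w+\Delta$.
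\end{claim}

\begin{proof}
In the spinor module $\ker p$ of $\bar U$, the element $\alpha_k$ is the spinor of $A_k\cap\bar U$. The restriction of $\beta_iq$ to $\ker p$ is the functional of $B_i\cap\bar U$; it is nonzero by \eqref{eq:diag}. These two generators meet trivially if $i=k$, and in dimension at least $2$ otherwise. By (S3), the diagonal blocks have rank $N$ and all other blocks have rank at most $2$.

Label $r$ members of $\C$ by $1,\dots,r$, and keep only the corresponding blocks. Restrict the $k$th block column to the common kernel of the $k-1$ blocks above its diagonal block. This kernel has codimension at most $2(k-1)$. The result is block triangular, so $R\ge\sum_{k=1}^r(N-2(k-1))=rN-r(r-1)$.

For the upper bound, take a nonsingular $R\times R$ submatrix $\Phi'$. To its row $(i,x)$ associate the functional $\beta'=\beta_ixq$, and to its column $(k,y)$ the spinor $\alpha'=qy\alpha_k\in S^0$. We have $pq+qp=1$ and $q^2=0$, the vectors $x,y$ anticommute with $p,q$, and $p\alpha_k=0$, $\beta_ip=0$. Hence, for all $j\notin\C$,
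\[
\beta'p\alpha'=-\Phi_{ik}(x,y),\qquad \beta_jp\alpha'=\beta_jy\alpha_k=0,\qquad \beta'p\alpha_j=\beta_ix\alpha_j=0 .
\]
Now form the matrix of $u=p+\lambda v$ whose rows are the $\beta'$ and the $\beta_j$, and whose columns are the $\alpha'$ and the $\alpha_j$, for $j\notin\C$. It has the shape
\[
\begin{pmatrix}-\Phi'+\lambda M_1&\lambda M_2\\ \lambda M_3&\operatorname{diag}\big((p,p_j)+\lambda(v,p_j)\big)\end{pmatrix}
\]
with constant matrices $M_1,M_2,M_3$. Divide by $\lambda$ each lower row for which $(p,p_j)=0$, and then set $\lambda=0$. This gives a nonsingular block triangular matrix. So the displayed matrix is nonsingular for generic $\lambda$, and $R+m-w\le m+\Delta$.
\end{proof}

We combine the two claims with $\Delta\le N-2$. If $w=1$, then $N\le R\le N-1$, which is absurd. If $w\ge2$, then
\[
2N-2\le R\le w+\Delta\le2\Delta+2\le2N-2,
\]
so $\Delta=N-2$ and $w=N\ge3$. Taking $r=3$ now gives $3N-6\le2N-2$, that is, $N\le4$. But $2w\le m$ reads $2N\le2^{N-1}-N+2$, which is false for $N=3$ and for $N=4$. Hence there is only one group.
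\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}(b)]
We use induction on $n\ge N$. If $n=N$, then $A_1\cap B_1=0$ and we are done. If $n>N$, it suffices to find a nonzero vector $p$ in all the generators. Indeed, passing to $p^\perp/\langle p\rangle$ then lowers the rank by one and preserves all distances. Proposition~\ref{prop:key} provides $p$ when $n=N+1$, so assume $n\ge N+2$.

Choose a singular $v$ outside every $A_i+B_j$ that is a proper subspace of $U$. This includes all sums with $i\ne j$, so $v$ lies in none of our generators. For each such generator $A$, put $A^v=(A\cap v^\perp)\oplus\langle v\rangle$, a generator at distance $1$ from $A$. If $A_i\cap B_j\ne0$, then $v\notin A_i+B_j=(A_i\cap B_j)^\perp$. Therefore
\[
A_i^v\cap B_j^v=(A_i\cap B_j\cap v^\perp)\oplus\langle v\rangle
\]
has the same dimension as $A_i\cap B_j$. If $A_i\cap B_i=0$, then $\dist(A_i^v,B_i^v)\ge n-2\ge N$. All parities are preserved. So the images of the $A_i^v$ and $B_i^v$ in $v^\perp/\langle v\rangle$ satisfy the hypotheses in rank $n-1\ge N+1$.

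By induction, there is a two-dimensional space $\Lambda\ni v$ contained in every $A_i^v$ and $B_i^v$. It meets each $A_i$ and each $B_j$ in a one-dimensional space. For $i\ne j$ these two spaces coincide, since otherwise $v\in\Lambda\subseteq A_i+B_j$. As $m\ge3$, the bipartite graph joining $A_i$ to $B_j$ for $i\ne j$ is connected. So all these spaces coincide, which gives $p$.
\end{proof}

\section{Related questions}\label{sec:related}

\subsection{Pairwise close centers}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
We may assume that $X$ lies in a field $F$ of characteristic two. Adjoin indeterminates $c_{kl}$, for $k\in[n]$ and $l\in[t+1]$, to obtain a field $K$. The algebra $\mathcal A=K[y_1,\dots,y_{t+1}]/(y_1^2,\dots,y_{t+1}^2)$ has dimension $2^{t+1}$. Let $\langle g,g'\rangle$ be the coefficient of $y_1\cdots y_{t+1}$ in $gg'$. This is a nondegenerate symmetric bilinear form on $\mathcal A$.

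Put $\ell_k=\sum_lc_{kl}y_l$ and $g_x=\prod_k(1+x_k\ell_k)$. Since $\ell_k^2=0$,
\[
\langle g_x,g_{x'}\rangle=\sum_{E\subseteq[n],\ |E|=t+1}\operatorname{per}(c_{kl})_{k\in E,\,l\in[t+1]}\ \prod_{k\in E}(x_k+x_k').
\]
Distinct permanents share no monomial, so this is nonzero exactly when $\dist(x,x')>t$. The matrix $(\langle g_{a_i},g_{b_j}\rangle)$ is thus triangular with nonzero diagonal, and the $g_{a_i}$ are independent. Also $\langle g_{a_i},g_{a_j}\rangle=0$ for all $i,j$, including $i=j$. So their span lies in its own orthogonal complement, and $2m\le2^{t+1}$.
\end{proof}

\subsection{Connection to Vietoris--Rips complexes}

For finite $X$, let $\mathrm{VR}(X^n;t)$ be the simplicial complex of all subsets of $X^n$ of diameter at most $t$. A complex is \emph{$d$-collapsible} if it can be emptied by repeatedly removing a face with at most $d$ vertices that lies in a unique maximal face, together with all faces containing it. The least such $d$ is its \emph{collapsibility number}.

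Shukla \cite{Sh} conjectured that this number is $2^t$ for $X=\{0,1\}$ and all $n>t\ge1$, and proved it for $t=2,3$. Selvaraja \cite{Se} settled the case $n=t+2$, derived the bound $2^{t+1}-4$ for $t\ge2$ from \cite{GZ}, and observed that the binary case of Theorem~\ref{thm:close} would imply the conjecture.

\begin{theorem}
For all $n>t\ge1$ and every finite $X$ with $|X|\ge2$, the collapsibility number of $\mathrm{VR}(X^n;t)$ is $2^t$.
\end{theorem}

\begin{proof}
Lew \cite[Theorem 4 and Proposition 11]{Le} proved the following. The collapsibility number of the independence complex of a graph is at most the largest $m$ for which there are vertices $a_1,\dots,a_m,b_1,\dots,b_m$ such that the $a_i$ are pairwise non-adjacent, each $a_ib_i$ is an edge, and $a_ib_j$ is not an edge for $i<j$. Apply this to the graph joining words at distance more than $t$. Theorem~\ref{thm:close} gives the upper bound.

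The lower bound is known. A binary $(t+1)$-dimensional subcube induces the boundary of a cross-polytope, which is a sphere of dimension $2^t-1$. By Wegner \cite{We}, induced subcomplexes of a $d$-collapsible complex have no reduced homology in dimension $d$ or higher.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Theorem~\ref{thm:stab} confines the large systems to $t+1$ coordinates or to a half-cube, and Theorem~\ref{thm:extremal} describes those of maximum size. For $|X|\ge3$ we have not classified the flat systems with $2^{t+1}-t\le m<2^{t+1}$. These include all packings of $m$ unit cubes in the torus, as well as examples that violate \eqref{eq:keller}, such as the one in Proposition~\ref{prop:ex}(b).

Our argument also says nothing when the deficiency $\Delta=2^{t+1}-m$ is much larger than $t$. Can one always delete $O(\sqrt t\,\Delta)$ pairs and be left with a flat system or part of a half-cube system? This is the order suggested by vertex isoperimetry in the cube. The difficulty is that Claims \ref{cl:small} and \ref{cl:rank} treat one group at a time, and we do not know how to add up the losses caused by many small groups.

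\begin{thebibliography}{99}

\bibitem{Al} N. Alon, An extremal problem for sets with applications to graph theory, \emph{J. Combin. Theory Ser. A} 40 (1985), 82--89.

\bibitem{AJS} N. Alon, Z. Jin and B. Sudakov, The Helly number of Hamming balls and related problems, arXiv:2405.10275.

\bibitem{Ch} C. Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{Fu} Z. F\"uredi, Geometrical solution of an intersection problem for two hypergraphs, \emph{European J. Combin.} 5 (1984), 133--136.

\bibitem{GZ} Gao and Zhao, preprint on the skew Hamming set-pair problem, Theorem 2.2, as quoted in \cite{Se}.

\bibitem{GKP} J. Grytczuk, A. P. Kisielewicz and K. Przes{\l}awski, Minimal partitions of a box into boxes, \emph{Combinatorica} 24 (2004), 605--614.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math.} 18 (1967), 369--384.

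\bibitem{LS} J. C. Lagarias and P. W. Shor, Keller's cube-tiling conjecture is false in high dimensions, \emph{Bull. Amer. Math. Soc.} 27 (1992), 279--283.

\bibitem{Le} A. Lew, Collapsibility of simplicial complexes of hypergraphs, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{Lo} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{PYZ} C. Pohoata, K. Yang and S. Zhang, Colorful Helly via induced matchings, arXiv:2501.17149.

\bibitem{RST} V. Raman, U. Subedi and A. Tewari, Online learning with set-valued feedback, in \emph{Proceedings of COLT}, 2024.

\bibitem{Se} S. Selvaraja, Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two, arXiv:2611.20820.

\bibitem{Sh} S. Shukla, On Vietoris--Rips complexes (with scale 3) of hypercube graphs, \emph{SIAM J. Discrete Math.} 37 (2023).

\bibitem{We} G. Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math.} 26 (1975), 317--321.

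\end{thebibliography}

\end{document}
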